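# Slow conductance relaxations: what a memory dip proves about the electron glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field-effect memory dip with certain properties has been proposed as the signature of an intrinsic electron glass. We examine this proposal by exact methods, for hopping electrons with arbitrary interactions. The many-body conductance is a concave functional of the Gibbs distribution. As a result, equilibration of local structural variables lowers the conductance of every sample, at any coupling strength, while leaving the distribution of the electrons unchanged. For any slow variables, structural or electronic, the density of states with those variables frozen lies between the Coulomb-gap density of states and the bare one. It has a dip if and only if the slow variables carry information about the electrons. A solvable model with fast electrons meets all the proposed conditions, including a temperature-independent width $e^2/\kappa r$, so the conditions are not sufficient. For independent carriers we derive a test that does separate slow electrons from neutral structural variables.

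## I. Introduction

The conductance $G$ of many Anderson insulators decreases logarithmically in time after cooling. A fast gate sweep then shows a minimum, the memory dip (MD), at the voltage where the sample was held [1]. The slow variables may be the electrons themselves, as in an electron glass [2]. They may also be extrinsic, for example atoms whose positions affect the electronic levels.

Ovadyahu [3] proposed, on empirical grounds, that an MD identifies the intrinsic case when four conditions hold:

1. It evolves in time in the same way as the excess conductance after a quench.
2. Its shape is independent of sweep rate, disorder and magnetic field.
3. Its full width $\Gamma$ is an electronic energy, of order $e^2n_c^{1/3}/\kappa$ at carrier concentration $n_c$.
4. Its shape depends on temperature even for $T\ll\Gamma$.

He left open the relation between the MD and the Coulomb gap [4]. The gap is defined with all other electrons frozen, whereas some of them relax during any sweep.

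Both kinds of mechanism have been modeled. Yu [5] and Lebanon and Müller [6] derived a dip from approximate forms of the Coulomb gap, and Meroz, Oreg and Imry [7] obtained one numerically. Slow polarization of the dielectric was proposed for granular metals [8,9]. The work closest to ours is that of Burin, Kozub, Galperin and Vinokur [10]. They obtained a dip from structural two-level systems, to lowest order in their density, neglecting the interaction between electrons and estimating $G$ from the density of states. Slow electronic clusters were treated similarly [11].

The possibility of an extrinsic dip is therefore known. These treatments do not establish its sign for interacting electrons, or an exact relation to the Coulomb gap. Nor do they produce a Coulomb-scale width from an extrinsic mechanism, which is what condition 3 is meant to exclude. Sections III A–C supply these three results, and Sec. III D derives a different test.

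## II. Model

### A. Electrons and slow variables

We set $k_B=1$, $\beta=1/T$ and $f(x)=1/(1+e^{\beta x})$. A finite set of localized sites has occupations $n_i\in\{0,1\}$. With $\sigma_i=n_i-\frac12$,

$$H(n)=\sum_i(\phi_i-\mu)\sigma_i+\tfrac12\sum_{i\ne j}U_{ij}\sigma_i\sigma_j .\tag{1}$$

The interaction is arbitrary and may be $e^2/\kappa r_{ij}$. A slow variable $s$, with weight $p(s)$, shifts each $\phi_i$ by $a_i(s)$. In equilibrium,

$$P(n,s)\propto p(s)\exp\Big\{-\beta\Big[H(n)+\sum_i a_i(s)\sigma_i\Big]\Big\}.\tag{2}$$

For a structural mechanism, $s$ lists atomic coordinates. For an electronic one, it lists the occupations of slow sites, $p$ is their Boltzmann factor, and $a_i$ is their Coulomb potential. Sums over $s$ mean integrals where appropriate. We write $\ell_n(s)=P(s|n)$.

A sample is *aged* when $s$ is distributed according to (2). It is *read* with $s$ frozen and the fast electrons in equilibrium. Variables too slow to respond during aging count as quenched disorder. This separation of time scales is assumed in Secs. III A and B. Section III C treats the time dependence explicitly.

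### B. Conductance

A transition $b$ joins two configurations $n,n'$ and carries charge $eq_b$ through a fixed cross-section. Any number of electrons may move. The rate is $c_b\,\omega(\beta\Delta E)$, with $c_b$ independent of $s$. In a Gibbs state $\pi$ the flux is $c_b\,m(\pi(n),\pi(n'))$, where $m(x,y)=x\,\omega(\ln(x/y))$. We allow any of the following laws.

| Law | $\omega(t)$ | $m(x,y)$ |
|---|---|---|
| Miller–Abrahams | $\min(1,e^{-t})$ | $\min(x,y)$ |
| Glauber | $1/(1+e^t)$ | $xy/(x+y)$ |
| Ohmic | $t/(e^t-1)$ | $\int_0^1[\theta/x+(1-\theta)/y]^{-1}d\theta$ |
| Symmetric | $e^{-t/2}$ | $\sqrt{xy}$ |

Each $m$ is concave and homogeneous of degree one. Hence

$$\sum_s m(x_s,y_s)\le m\Big(\sum_s x_s,\sum_s y_s\Big).\tag{3}$$

This is the data-processing inequality of information theory [12].

Apply a small voltage $V$ and write the stationary distribution as $\pi(1-\beta eVu)$. The net flux through $b$ is then $\beta eVc_b\,m\,[q_b+u(n')-u(n)]$. Stationarity is the Euler–Lagrange equation of the standard variational formula [13]

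$$G[\pi]=\beta e^2\min_u\sum_b c_b\,m(\pi(n),\pi(n'))\,[q_b+u(n')-u(n)]^2 .\tag{4}$$

This is the exact linear conductance of the many-body master equation. The contacts are ideal, so their transitions have $c_b=\infty$ and only constrain $u$. Every other transition changes $k_b\ge2$ occupation numbers.

## III. Results and discussion

### A. Conductance relaxation due to extrinsic mechanisms

Let $\bar\pi(n)=\sum_sP(n,s)$. Let $\langle G\rangle$ be the conductance of the aged sample, read at the aging voltage and averaged over $s$. Let $G_0$ be the conductance of the rigid sample, with all $a_i=0$.

**Theorem 1.** *The following hold for every realization of $\phi$ and $U$.*

*(a) For any slow variables, $\langle G\rangle\le G[\bar\pi]$.*

*(b) Suppose the slow variables are local, meaning that the $a_i$ are independent and symmetrically distributed under $p$. Then $\bar\pi$ is the Gibbs state of (1), and $\langle G\rangle\le G_0$. Equilibrating further local variables cannot raise $\langle G\rangle$.*

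*(c) For harmonic variables, $p\propto\prod_i e^{-\beta a_i^2/4\lambda}$, one has*

$$\langle G\rangle\le G_0\sum_b w_bR_b .\tag{5}$$

*Here $w_b$ is the fraction of the power that the rigid sample dissipates in transition $b$. The factor $R_b<1$ depends only on $\beta\lambda$, $k_b$ and $\beta\Delta E_b$. For the symmetric law,*

$$\langle G\rangle\le e^{-\beta\lambda/2}\,G_0,\tag{6}$$

*and the constant is optimal.*

*Proof.* We have $P(s)P(n|s)=\bar\pi(n)\ell_n(s)$. By homogeneity, the flux through $b$ averaged over $s$ is

$$c_b\sum_s m\big(\bar\pi(n)\ell_n(s),\,\bar\pi(n')\ell_{n'}(s)\big)\equiv c_bR_b\,m(\bar\pi(n),\bar\pi(n')).$$

Inequality (3) gives $R_b\le1$. Now use the minimizer for $G[\bar\pi]$ as a trial function in (4) for every $s$. This gives $\langle G\rangle\le G[\bar\pi]\sum_bw_bR_b$, with $w_b$ evaluated in $\bar\pi$, and proves (a).

For local variables, summing (2) over $s$ multiplies $e^{-\beta H}$ by $\prod_i\langle\cosh(\beta a_i/2)\rangle_p$. This factor does not depend on $n$, so $G[\bar\pi]=G_0$. For a second set of local variables, apply the same argument at each fixed value of the first set. Summing over the second set leaves the distribution of the first unchanged. This proves (b).

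In case (c), $\ell_n$ is a product of Gaussians with means $-2\lambda\sigma_i$ and variance $2\lambda T$. The ratio $\ell_n/\ell_{n'}$ involves only the $k_b$ sites that change, and it takes all positive values. Since $m$ is not linear, (3) is strict. For the symmetric law,

$$R_b=\int\sqrt{\ell_n\ell_{n'}}\,ds=e^{-k_b\beta\lambda/4},$$

which gives (6). Equality holds for a single pair of sites between the contacts, because the contacts then fix $u$. ∎

The factor $e^{-k_b\beta\lambda/4}$ is the familiar polaron activation factor [14]. The theorem shows that it bounds the conductance of the whole interacting network. Bound (6) is independent of sample size, disorder and interaction. For the other laws, (5) is uniform in sample size whenever $k_b$ and the hop energies are bounded. A local variable with an asymmetric distribution only adds a constant to $\phi_i$ in $\bar\pi$.

It remains to identify $G_0$ with the baseline of the dip. Take independent Gaussian $\phi_i$ of variance $W^2$, and let $\mathcal G(W)$ be the disorder average of $G_0$. In an unaged sample the $a_i$ have their thermal spread but are independent of $\phi$. Its mean conductance is exactly $\mathcal G(\sqrt{W^2+2\lambda T})$. The same holds after aging with the band completely full or empty, apart from a shift of $\mu$ by $\pm\lambda$. To first order, this broadening changes $\ln\mathcal G$ by

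$$\beta\lambda\,(T/W)^2\,\frac{\partial\ln\mathcal G}{\partial\ln W},$$

which is negligible compared with $\beta\lambda/2$ for a broad band.

Thus aging can lower the conductance of an interacting system although the electrons have the same Gibbs distribution as in the rigid sample.

### B. Intrinsic effects and the Coulomb gap

We now allow arbitrary slow variables, including electrons with long-range interactions.

Tag $M$ sites, and let $n$ denote their occupations only. Let $s$ be a function of the remaining variables, such as the occupations of the slow sites or a valley label. Measure energies from the aging chemical potential. We assume that, at fixed $s$, the tagged sites have the Gibbs distribution $\pi_\psi(n)$ of an isolated cluster with levels $\psi=\phi+a(s)$, where $a$ does not depend on the tagged $\phi$. This holds in two cases.

- For $M=1$ it always holds, with $\psi=T\ln[P(0|s)/P(1|s)]$. This is the energy needed to add an electron when $s$ is frozen and everything else may relax.
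- For any $M$ it holds if $s$ includes everything with which the cluster interacts.

Take the bare levels of the tagged sites to have a flat distribution, with the rest of the disorder arbitrary. Let $\rho_s(\psi)$ be the density of the levels $\psi$ in the aged sample, relative to the flat density. For a flat band of finite width, the result below is exact wherever the shifts do not reach the band edges.

**Theorem 2.** *At any temperature and coupling strength,*

$$\rho_s(\psi)=\sum_s\Big[\sum_n\frac{\pi_\psi(n)}{\ell_n(s)}\Big]^{-1}.\tag{7}$$

*(a) $\rho_s(\psi)\le1$. Equality at any one $\psi$ holds if and only if $s$ is statistically independent of $n$.*

*(b) For $M=1$, freezing more variables lowers the density at every energy: if $s'$ determines $s$, then $\rho_{s'}\le\rho_s$.*

*(c) For $M=1$, the missing area is*

$$\int(1-\rho_s)\,d\psi=T\sum_s(\ell_1-\ell_0)\ln\frac{\ell_1}{\ell_0}.\tag{8}$$

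*Proof.* The tagged $\phi$ enter the Boltzmann weight through a factor that depends on $n$ alone. Hence $\ell_n(s)$ does not depend on them. Bayes' rule gives $P(n|s)/\ell_n(s)=P(n)/P(s)$, and summing over $n$ gives

$$\frac1{P(s)}=\sum_n\frac{\pi_\psi(n)}{\ell_n(s)}.$$

A cluster in state $s$ has levels $\psi$ when its bare levels are $\psi-a(s)$. These have the same density for every $s$, so summing $P(s)$ at fixed $\psi$ yields (7).

Each term of (7) is a weighted harmonic mean of the $\ell_n(s)$. It is at most the corresponding arithmetic mean, whose sum over $s$ is one. Equality requires all the $\ell_n(s)$ to coincide, which proves (a).

A weighted harmonic mean obeys (3), and $\ell_n(s)$ is the sum of $\ell_n(s')$ over the compatible $s'$. This proves (b).

For (c), put $L=T\ln(\ell_1/\ell_0)$. The summand of (7) equals $\ell_0+(\ell_1-\ell_0)f(\psi+L)$. Therefore

$$1-\rho_s=\sum_s(\ell_1-\ell_0)\,[f(\psi)-f(\psi+L)].$$

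Every term is nonnegative, and the bracket integrates to $L$. ∎

For a single two-level system, (7) reduces to an expression in Ref. [10].

The relation to the Coulomb gap follows from (b). If $s'$ comprises all other variables, $\psi$ is the usual single-particle energy. Its density $g_C$ is the Coulomb-gap density of states, including any structural shifts that are present. If nothing is frozen, one obtains the bare density $g_0$. After averaging over the remaining disorder,

$$g_C(\psi)\le g_{\rm slow}(\psi)\le g_0\qquad\text{for all }\psi .\tag{9}$$

The Coulomb gap is thus the envelope of all the partly relaxed densities of states. A slower reading releases more variables and makes the dip shallower at every energy, and an equilibrium reading removes it. No mean-field approximation or assumed gap shape is involved.

Theorem 2 also gives the full gate dependence when conduction is limited by small clusters in parallel. Let a cluster contribute a conductance $J(\psi)\ge0$, integrable in $\psi$. Shifting $\mu$ by $v$ lowers all its levels by $v$, so

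$$G(v)\propto\int\rho_s(\psi)\,J(\psi-v)\,d\psi\le\int J\,d\psi .\tag{10}$$

As $|v|\to\infty$, the relevant $\pi_\psi$ concentrate on one configuration, and $\rho_s\to1$. By dominated convergence, $G(v)$ approaches the bound. There is therefore a dip exactly when $s$ and $n$ are dependent, whatever the nature of $s$.

A slow process that is unaffected by the tagged electrons gives $\rho_s=1$. This accounts for the absence of a dip in processes of the kind used as extrinsic examples in Ref. [3], annealing and changes of stoichiometry.

### C. Properties of an extrinsic memory dip

We now construct an extrinsic system that meets all four conditions.

The current flows through parallel pairs of sites. Each site has an ideal contact to one electrode, the hop within a pair follows the Miller–Abrahams law, and the two sites repel with energy $U$. The bare levels are flat. A pair contributes in proportion to

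$$J=\min(\pi_\psi(10),\pi_\psi(01)).$$

The electrons equilibrate through the contacts and have no slow dynamics of their own.

The shift of each site is a sum of overdamped structural modes $x_\alpha$:

$$dx_\alpha=-\gamma_\alpha\,[x_\alpha+2\lambda_\alpha\langle\sigma_i\rangle]\,dt+\sqrt{4\gamma_\alpha\lambda_\alpha T}\,dB_\alpha .$$

Here the $B_\alpha$ are independent Brownian motions. After a quench, the modes start with a thermal spread, independent of $\phi$. Define

$$\Lambda(t)=\sum_\alpha\lambda_\alpha(1-e^{-\gamma_\alpha t}),\qquad \chi=\sum_{i=1,2}\langle n_i\rangle(1-\langle n_i\rangle).$$

**Time dependence.** We work to first order in $\lambda=\sum_\alpha\lambda_\alpha$. The part of the shift due to noise and initial conditions is independent of $\phi$, so it drops out of the flat average. The driven part is

$$-2\int_0^t\Lambda'(t-t')\,\langle\sigma_i\rangle_{t'}\,dt'.$$

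It is uniformly $O(\lambda)$, and evaluating $\langle\sigma_i\rangle$ at the unperturbed levels causes an error $o(\lambda)$.

Expand $J$ and integrate by parts, using $\sum_i\partial\langle\sigma_i\rangle/\partial\psi_i=-\beta\chi$. With $G_\infty$ the unaged conductance, the result is

$$\frac{G(t)}{G_\infty}=1-\beta\int_0^t\Lambda'(t-t')\,S\big(\mu(t)-\mu(t')\big)\,dt',\tag{11}$$

where

$$S(v)=\frac{I_U(v)}{\int J\,d\psi},\qquad I_U(v)=2\int\chi(\psi)\,J(\psi-v)\,d\psi .$$

Suppose the sample ages for a time $t_w$, the chemical potential is stepped by $v$, and $G$ is read after a time $t_s$. Then

$$\frac{G}{G_\infty}=1-\beta\Lambda(t_s)S(0)-\beta\,[\Lambda(t_w+t_s)-\Lambda(t_s)]\,S(v).\tag{12}$$

Take the couplings to be spread uniformly in $\ln\gamma$, with density $\lambda_1$. For times well inside this spectrum, the bracket is $\lambda_1\ln(1+t_w/t_s)$. The relaxation after a quench is the case $v=0$, and it is governed by the same $\Lambda$. Condition 1 holds.

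The shape $S(v)$ does not contain $t_w$ or $t_s$. The bandwidth and any common factor in the tunneling rates cancel from it. A Zeeman field adds the same constant to every $\phi_i$, which also cancels. Condition 2 therefore holds, for a magnetic field that acts in these two ways.

**Shape.** We temporarily set $T=1$.

For $U=0$, integrating $J$ over one level gives the binary entropy $h=-f\ln f-(1-f)\ln(1-f)$ of the other. Thus

$$I_0(v)=F(v)\equiv4\int f(y)[1-f(y)]\,h(y-v)\,dy .$$

This is a peak of thermal width, with $F(0)=2$ and exponential tails.

For $U\gg1$, put

$$\delta=\frac{\psi_1-\psi_2}2,\qquad \eta=\frac{\psi_1+\psi_2}2,\qquad \zeta=e^{-U/2}\,\frac{\cosh\eta}{\cosh\delta}.$$

Summing over the four states of the pair gives

$$J=\frac1{(1+e^{2|\delta|})(1+\zeta)},\qquad \chi=\frac{(1+e^{-U})\,\mathrm{sech}^2\delta+2\zeta}{2(1+\zeta)^2}.$$

We use the bounds $\zeta\le e^{|\eta|-U/2}$ and $1/\zeta\le2e^{|\delta|+U/2-|\eta|}$. They show that $(1+\zeta)^{-1}$ and $(1+\zeta)^{-2}$ differ from the indicator of $|\eta|<U/2$ by $O(1+|\delta|)$ in $L^1(d\eta)$. The terms of $\chi$ proportional to $\zeta$ and to $e^{-U}$ have $\eta$-integrals of the same order. The factor $1/(1+e^{2|\delta|})$ makes all these errors integrable in $\delta$.

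Two windows of length $U$, displaced by $v$, overlap over a length $(U-|v|)_+$. Since $d\psi=2\,d\delta\,d\eta$,

$$I_U(v)=(U-|v|)_+\int\frac{2\,\mathrm{sech}^2\delta}{1+e^{2|\delta|}}\,d\delta+O(1)=(U-|v|)_++O(1),$$

uniformly in $v$. The same bounds give exponential decay for $|v|>U$.

Now combine distant pairs, with negligible repulsion and total tunneling weight $C_0$, and close pairs, with weight $C_1$ and $U=e^2n_c^{1/3}/\kappa$. Restoring units,

$$S(v)\propto C_0\,T\,F(v/T)+C_1\big[(U-|v|)_++O(T)\big].\tag{13}$$

The dip is a thermal cusp on a triangular pedestal. The pedestal ends at $|v|=e^2n_c^{1/3}/\kappa$, independently of temperature, which is condition 3. The width and relative height of the cusp are proportional to $T$ even when $T\ll U$, which is condition 4. When $C_0T\gg C_1U$, the half-height width is proportional to $T$ while the outer width stays fixed. Ref. [3] reports this same pair of width scales.

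The origin of the pedestal is simple. A pair holds exactly one electron over a range $U$ of chemical potential, a fact known from the theory of ac hopping [15]. It keeps hopping, and keeps probing the same structural imprint, throughout that range. The Coulomb width is a property of the fast electrons that read the memory. It does not identify the variables that store it.

### D. Discussion

A discriminating test must use a property that slow electrons have and neutral defects lack. One such property is the ability to take up charge. An old dip can serve as a marker for measuring that charge.

Let the fast carriers have a flat density of states $g_f$ and no mutual interaction. Age the sample at $\mu=0$, where its charge is $Q_0$. Hold it at $\mu_1>0$ for a time $t$, then sweep back and read the old dip. We make two assumptions.

- The levels that contribute to the reading stay filled throughout the hold.
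- The dip is $D(\mu)\propto[K*(1-\rho)](\mu)$ for an even kernel $K$ of unit area. This is the form of a particle–hole symmetric linear response to the density of states.

Let $Q^*$ be the mean charge of the film during the reading, weighted by $D(\mu)\,d\mu$.

For a given carrier site, let $y$ be its fully relaxed addition energy in the initial equilibrium, and let $y+a$ be its final level. Write $E_n$ and $\mathrm{Var}_n$ for the mean and variance conditional on its occupation $n$ at the end of the initial aging. Put $A=E_0a-E_1a$, and assume $A\neq0$.

**Theorem 3.** *If the slow variables take up $\Delta N_s$ electrons during the hold, then*

$$\frac{Q^*-Q_0}{e}=\Delta N_s+g_f\,\frac{\mathrm{Var}_0\,a-\mathrm{Var}_1\,a}{2A}.\tag{14}$$

*Proof.* The energy $y$ is flat, and $n=1$ with probability $f(y)$. Given $n$, the initial slow state is independent of $y$, as in Theorem 2. So is its later evolution, because the site stays filled. Hence

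$$1-\rho(\psi)=E_0f(\psi-a)-E_1f(\psi-a).$$

This function has area $A$ and first moment $(E_0a^2-E_1a^2)/2$. The weighted mean of $\mu$ is therefore

$$\bar\mu=\tfrac12(E_0a+E_1a)+\frac{\mathrm{Var}_0\,a-\mathrm{Var}_1\,a}{2A}.$$

The change in the number of fast electrons at chemical potential $\mu$ is

$$\frac{\Delta N_f(\mu)}{g_f}=\mu-E_0a+\int[1-f(\psi-\mu)]\,[1-\rho(\psi)]\,d\psi .$$

Indeed, both sides have the same derivative in $\mu$. Above the dip both tend to $\mu-E_0a$, since the initially empty levels are then filled up to $y=\mu-a$.

The weighted mean of the last integral is

$$\frac1A\iint[1-\rho(\psi)]\,[1-\rho(\psi')]\,\tilde K(\psi-\psi')\,d\psi\,d\psi',\qquad \tilde K=K*(1-f).$$

Since $\tilde K(x)+\tilde K(-x)=1$, this equals $A/2$. Adding $\bar\mu-E_0a$ leaves only the variance term. Finally, $Q-Q_0=e(\Delta N_f+\Delta N_s)$. ∎

Suppose each carrier has its own independent fluctuators. A further shift common to all sites is allowed, because it cancels from $A$ and from the variances. There are two cases.

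**Neutral structural fluctuators.** Here $\Delta N_s=0$. Each fluctuator sees only a filled site during the hold, so the last term of (14) does not depend on $\mu_1$. The old dip stays at the same charge however large the excursion. For harmonic modes the two variances are equal, and $Q^*=Q_0$.

**Slow electrons.** Let them have flat levels and Miller–Abrahams rates. Then $\Delta N_s=g_s(t)\mu_1+O(1)$, where $g_s(t)$ is the density of slow states that have had time to fill. Only fluctuators near the old Fermi level contribute to $A$ and to the difference of variances, because only their initial state depends on $n$. Their downhill rates are independent of $\mu_1$, so the last term of (14) has a finite limit. For large excursions,

$$Q^*-Q_0\simeq e\,g_s(t)\,\mu_1 .\tag{15}$$

The test is therefore to measure the position of the old dip against the size of the excursion. In this model, a displacement that grows in proportion to the excursion excludes neutral structure as the only slow variable, and its slope measures the density of slow electrons.

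The position must be measured in charge, since slow polarization of the spacer would also move a dip on the voltage axis [9]. Traps that exchange electrons with the film contribute to $\Delta N_s$, while neutral electronic clusters [11] do not. The test thus detects slow charge, and a null result does not exclude every kind of electron glass.

The scope of the results is as follows. Theorems 1 and 2 allow arbitrary interactions, but they concern classical hopping and slow variables that shift levels without changing tunneling amplitudes. For a macroscopic network with both interacting carriers and nonlocal slow variables, we have proved Theorem 1(a) and (9), but not the sign of the conductance dip. Theorem 3 is limited to independent carriers. We do not determine which mechanism operates in indium oxide, or address the dependence of its relaxation time on $n_c$.

In summary, a dip in the aged density of states appears exactly when the slow variables have recorded the electronic occupations, and it always lies within the Coulomb gap. Local structural variables lower the exact conductance of interacting electrons, and they can reproduce all four conditions proposed as a signature of the electron glass. The displacement of an old dip supplies information that these conditions lack. It would be useful to measure it, and to extend (14) to interacting carriers.
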